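\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}

\begin{document}

\title{Cellular automata, half-line entropies\\ and Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a measure that is shift-ergodic and invariant under a one-dimensional
cellular automaton, Tisseur's inequality bounds the entropy of the automaton by
the entropy of the shift times the sum of the two average Lyapunov exponents.
We give a short proof by conditioning on a half-line. Apart from the basic rules
of conditional entropy, it needs only Birkhoff's theorem and Fatou's lemma.
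It works on every subshift, and it does not assume that the lower limits
defining the exponents are limits. Two examples illustrate the method.
\end{abstract}

\section{Introduction}

A one-dimensional cellular automaton $F$ updates all the letters of a bi-infinite
sequence at once, by a common local rule. Information therefore travels at finite
speed, and one expects the entropy produced per unit of time to be at most the
entropy per site multiplied by that speed.

Wolfram \cite{Wo86} asked for relations of this kind. Shereshevsky \cite{Sh92}
obtained the first one, with Lyapunov exponents that record the largest speed of
a perturbation along a shift orbit. Tisseur \cite{Ti00} replaced them with the
average exponents $I^+_\mu$ and $I^-_\mu$, which can be strictly smaller. His main
result \cite[Theorem 5.1]{Ti00} states that if $\mu$ is $F$-invariant and ergodic
for the shift $\sigma$, then
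\begin{equation}\label{main}
h_\mu(F)\le h_\mu(\sigma)\,(I^+_\mu+I^-_\mu).
\end{equation}

The proof in \cite{Ti00} first shows, by two nested inductions, that a cylinder
whose ends depend on the configuration determines the central coordinates during
$n$ steps. It then separates two cases, according to whether there are
equicontinuous points. Finally it applies the Shannon--McMillan--Breiman theorem
to $F$, and a bilateral version of that theorem, proved in \cite{Ti03}, to
$\sigma$. The later refinements in \cite{Ti07} rest on the same cylinders.
\medskip

{\it The point of this note is that the two sides can be separated at the level of
entropy, where the separation is just subadditivity. The inductions, the two cases
and both Shannon--McMillan--Breiman theorems then become unnecessary.}
\medskip

Let $H_n^-$ be the entropy of the left half of $F^n(x)$ given the left half of
$x$, and define $H_n^+$ in the same way with right halves.
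{\bf Proposition \ref{split}} gives $n\,h_\mu(F)\le H_n^++H_n^-$.
{\bf Lemma \ref{subadd}} shows that $H_n^\pm/n$ converges, and
{\bf Lemma \ref{speed}} bounds the limit by $h_\mu(\sigma)I_\mu^\pm$.
Together they give (\ref{main}), which is {\bf Theorem \ref{principal}} below.

This route also settles two points in the original argument. First, the
computation in \cite[Lemma 5.2]{Ti00} ends with the lower limit of a sum, whereas
(\ref{main}) contains the sum of the lower limits. The latter could be smaller,
since the convergence of the two sequences is left open there. Here each side is
estimated on its own. Second, the cylinder argument splices configurations, which
is possible in the full shift but not in every subshift (see Subsection
\ref{nosplice}). We do no splicing.

The ingredients have precedents. Bounding the entropy of a high iterate by a
one-step conditional entropy is Ruelle's method for differentiable maps
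\cite{Ru78}. Burguet \cite{Bu20} proves a Ruelle inequality for cellular automata
in every dimension by looking at the boundary layer of a large window, as
Proposition \ref{split} does. His exponent is defined by an upper limit over
windows and not by an average. Left and right conditional entropies were used by
Sinai \cite{Si85} and Park \cite{Pa94} in the study of directional entropy, and
the information of a site given a half-line was used by Helvik, Lindgren and
Nordahl \cite{HLN07} to describe information transport. Our contribution is to
combine these ideas into a proof of (\ref{main}). No result of the papers just
mentioned is assumed.

\section{Preliminary}
\subsection{Symbolic systems and cellular automata}

Let $A$ be a finite alphabet, and let $\sigma(x)_i=x_{i+1}$ be the shift on
$A^\ZZ$. We write $x(i,j)$ for the word $x_i\ldots x_j$. Throughout,
$X\subset A^\ZZ$ is a subshift, that is, a closed set with $\sigma(X)=X$, and
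$F\colon X\to X$ is a cellular automaton of radius $r\ge1$:
\[
F(x)_i=f(x_{i-r},\ldots,x_{i+r})
\]
for some block map $f$. Thus $F$ commutes with $\sigma$, and
\begin{equation}\label{local}
F^n(x)_i \mbox{ is determined by } x(i-rn,\,i+rn).
\end{equation}
We fix a Borel probability measure $\mu$ on $X$ that is invariant under both
$\sigma$ and $F$.

Let $\alpha_i^j$ be the partition of $X$ according to the word $x(i,j)$; it is
trivial if $j<i$. Let $\B^-$ and $\B^+$ be the sigma-algebras generated by
$(x_i)_{i\le0}$ and by $(x_i)_{i\ge0}$ respectively.

\section{Average Lyapunov exponents}

The definitions of this section are those of \cite{Ti00}. For $x\in X$ and
$s\in\ZZ$ put
\begin{align*}
W_s^-(x)&=\{y\in X:\ y_i=x_i \mbox{ for all } i\le s\},\\
W_s^+(x)&=\{y\in X:\ y_i=x_i \mbox{ for all } i\ge s\}.
\end{align*}
The following maps count the additional letters one must read in order to predict
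a half-line during $n$ steps:
\begin{align*}
I_n^-(x)&=\min\{s\ge0:\ F^i(W_s^-(x))\subset W_0^-(F^i(x))
 \mbox{ for } 1\le i\le n\},\\
I_n^+(x)&=\min\{s\ge0:\ F^i(W_{-s}^+(x))\subset W_0^+(F^i(x))
 \mbox{ for } 1\le i\le n\}.
\end{align*}

\begin{rem}
By (\ref{local}), $0\le I_n^\pm\le rn$. These maps are Borel. For instance
$\{I_n^->s\}$ is the projection of the compact set of pairs $(x,y)$ such that
$y\in W_s^-(x)$ and $F^i(y)(-rn,0)\ne F^i(x)(-rn,0)$ for some $1\le i\le n$.
\end{rem}

\begin{defi}
The average Lyapunov exponents are
\[
I_\mu^+=\liminf_{n\to\infty}\frac1n\int_X I_n^+\,d\mu,
\qquad
I_\mu^-=\liminf_{n\to\infty}\frac1n\int_X I_n^-\,d\mu .
\]
\end{defi}

\section{Conditional entropy and half-lines}

Let $\beta,\gamma$ be finite Borel partitions of $X$, let $\C$ be a
sub-sigma-algebra, and let $T$ be a $\mu$-preserving map, invertible or not.
Denote by $\beta(x)$ the element of $\beta$ containing $x$. Conditional
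information and conditional entropy are defined by
\[
\iota(\beta\mid\C)=-\sum_{B\in\beta}\mathbf 1_B\log\mu(B\mid\C)\ \ge0,
\qquad
H(\beta\mid\C)=\int_X\iota(\beta\mid\C)\,d\mu .
\]
We use the following textbook facts. See \cite[Chapter 4]{Wa82} and
\cite[Chapters 5 and 6]{Pe83} for (a)--(c), and \cite[Chapter 5]{EW11} for (d).

\begin{itemize}
\item[(a)] Almost everywhere,
\begin{gather*}
\iota(\beta\vee\gamma\mid\C)=\iota(\beta\mid\C)+\iota(\gamma\mid\beta\vee\C),\\
\iota(T^{-1}\beta\mid T^{-1}\C)=\iota(\beta\mid\C)\circ T.
\end{gather*}

\item[(b)] $H(\beta\mid\C)$ is nondecreasing and subadditive in $\beta$,
nonincreasing in $\C$, and zero when $\beta$ is $\C$-measurable. If $\C_p$
increases to $\C$, then $H(\beta\mid\C_p)\to H(\beta\mid\C)$.

\item[(c)] The metric entropy satisfies
\begin{gather*}
h_\mu(T,\beta)\le H(T^{-1}\beta\mid\beta),\qquad
h_\mu(T)=\lim_{p\to\infty}h_\mu(T,\alpha_{-p}^p),\\
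h_\mu(T^n)=n\,h_\mu(T),\qquad
h_\mu(\sigma)=H(\alpha_1^1\mid\B^-).
\end{gather*}

\item[(d)] The measure $\mu$ has conditional measures given $\B^-$. These are
probability measures $\mu_x$ carried by $W_0^-(x)$ such that, for each $\beta$,
one has $\iota(\beta\mid\B^-)(x)=-\log\mu_x(\beta(x))$ for almost all $x$.
\end{itemize}

\begin{defi}
The half-line entropies at time $n$ are
\[
H_n^-=H(F^{-n}\alpha_{-rn}^0\mid\B^-),\qquad
H_n^+=H(F^{-n}\alpha_0^{rn}\mid\B^+).
\]
\end{defi}

\section{Main results}

Proposition \ref{split} divides the entropy between the two sides, and the two
lemmas deal with one side at a time. We prove the lemmas for the sign $-$. The
other sign follows by reflecting the coordinates, which replaces $\sigma$ with
$\sigma^{-1}$ and so affects neither its entropy nor its ergodicity.

\begin{pro}\label{split}
For every $n\ge1$ one has $n\,h_\mu(F)\le H_n^++H_n^-$.
\end{pro}

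\begin{proof}
Let $p\ge rn$. By (\ref{local}), the word $x(-p,p)$ determines all of
$F^n(x)(-p,p)$ except possibly the first $rn$ and the last $rn$ letters. By (c),
(b) and the shift invariance of $\mu$,
\begin{align*}
h_\mu(F^n,\alpha_{-p}^p)
&\le H(F^{-n}\alpha_{-p}^p\mid\alpha_{-p}^p)\\
&\le H(F^{-n}\alpha_{-p}^{-p+rn}\mid\alpha_{-p}^p)
   +H(F^{-n}\alpha_{p-rn}^{p}\mid\alpha_{-p}^p)\\
&=H(F^{-n}\alpha_0^{rn}\mid\alpha_0^{2p})
   +H(F^{-n}\alpha_{-rn}^0\mid\alpha_{-2p}^0).
\end{align*}
As $p\to\infty$, the left side tends to $n\,h_\mu(F)$ by (c), and the last line
tends to $H_n^++H_n^-$ by (b).
\end{proof}

\begin{lem}\label{subadd}
The sequences $(H_n^+)$ and $(H_n^-)$ are subadditive. Hence the limits
$H^\pm=\lim_{n\to\infty}H_n^\pm/n$ exist.
\end{lem}

\begin{proof}
Fix $n,m\ge1$ and put $\beta=\alpha_{-r(n+m)}^0$. By (\ref{local}), the letter
$F^k(x)_i$ is $\B^-$-measurable whenever $i\le-rk$. Therefore
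$H_k^-=H(F^{-k}\beta\mid\B^-)$ for all $k\le n+m$, and
$F^{-n}\B^-\subset F^{-n}\beta\vee\B^-$. By (a), (b) and the $F$-invariance of
$\mu$,
\begin{align*}
H_{n+m}^-
&\le H(F^{-n}\beta\mid\B^-)+H(F^{-n-m}\beta\mid F^{-n}\beta\vee\B^-)\\
&\le H_n^-+H(F^{-n-m}\beta\mid F^{-n}\B^-)\ =\ H_n^-+H_m^-.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{speed}
If $\mu$ is $\sigma$-ergodic, then $H^\pm\le h_\mu(\sigma)\,I_\mu^\pm$.
\end{lem}

\begin{proof}
Put $h=h_\mu(\sigma)$ and $g=\iota(\alpha_1^1\mid\B^-)$, so that $g\ge0$ and
$\int g\,d\mu=h$. Let $S_s=\sum_{k=0}^{s-1}g\circ\sigma^k$. We have
$W_s^-(x)=W_0^-(x)\cap\alpha_1^s(x)$ and $\alpha_1^k\vee\B^-=\sigma^{-k}\B^-$.
So (d) and (a) give, for almost all $x$ and all $s\ge0$,
\[
-\log\mu_x(W_s^-(x))=\iota(\alpha_1^s\mid\B^-)(x)=S_s(x).
\]
For $s=I_n^-(x)$, the set $W_s^-(x)$ is contained in
$(F^{-n}\alpha_{-rn}^0)(x)$, by the definition of $I_n^-$. Using (d) again, we
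get
\begin{equation}\label{stopped}
H_n^-\le\int_X S_{I_n^-(x)}(x)\,d\mu(x).
\end{equation}

It remains to replace $S_s$ with $hs$ under the integral. Set
\[
D_n(x)=\frac1n\Big(S_{rn}(x)-S_{I_n^-(x)}(x)+h\,I_n^-(x)\Big).
\]
This function is nonnegative, because $g\ge0$ and $I_n^-\le rn$. By Birkhoff's
theorem, for almost all $x$ one has $S_s(x)=hs+o(s)$, and hence
$\max_{s\le rn}|S_s(x)-hs|=o(n)$. Thus $D_n\to rh$ almost everywhere. Fatou's
lemma, the equality $\int S_{rn}\,d\mu=rnh$ and (\ref{stopped}) now give
\begin{align*}
rh\le\liminf_{n\to\infty}\int_X D_n\,d\mu
&\le\liminf_{n\to\infty}\Big(rh-\frac{H_n^-}{n}+\frac hn\int_X I_n^-\,d\mu\Big)\\
&=rh-H^-+h\,I_\mu^-,
\end{align*}
where the equality uses Lemma \ref{subadd}. Hence $H^-\le h\,I_\mu^-$.
\end{proof}

Tisseur's inequality follows at once.

\begin{thm}\label{principal}
Let $F$ be a cellular automaton on a subshift $X$, and let $\mu$ be a
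$\sigma$-ergodic and $F$-invariant probability measure on $X$. Then
\[
h_\mu(F)\le H^++H^-\le h_\mu(\sigma)\,(I_\mu^++I_\mu^-).
\]
\end{thm}

\begin{proof}
Divide the inequality of Proposition \ref{split} by $n$, let $n\to\infty$, and
apply Lemma \ref{speed} to each of the two terms.
\end{proof}

\begin{rem}
Among the conditions $1\le i\le n$ in the definition of $I_n^\pm$, only the one
for $i=n$ was used. The theorem therefore also holds for the possibly smaller
exponents defined by that condition alone.
\end{rem}

\section{Examples}

Neither example is needed for the proof. The first shows where the bound can lose
accuracy. The second shows that the cylinder argument is not available on an
arbitrary subshift.

\subsection{A moving layer and a fixed layer}

Let $X=A_1^\ZZ\times A_2^\ZZ$ with $\#A_1\ge2$, and let $\mu$ be the uniform
measure. Let $F$ shift the first layer and fix the second. Then $H_n^+=0$ and
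$H_n^-=n\log\#A_1$, so $H^++H^-=\log\#A_1=h_\mu(F)$. On the other hand
$I_n^+=0$ and $I_n^-=n$, so
\[
h_\mu(\sigma)(I_\mu^++I_\mu^-)=\log\#A_1+\log\#A_2 .
\]
Thus (\ref{main}) is an equality when $\#A_2=1$. Otherwise all the loss occurs in
(\ref{stopped}), which counts the whole information of each letter read,
including the part that does not move.

\subsection{A subshift without splicing}\label{nosplice}

Let $X\subset\{0,1\}^\ZZ$ consist of the configurations with at most one letter
$1$, and let $F=\sigma$. Fix $p\ge1$. Let $x$ have its $1$ at position $-p-1$,
and let $y$ have its $1$ at position $p+1$. The map $I_n^+$ vanishes identically.
Also $I_n^-(\sigma^p(x))=0$, because $W_0^-(\sigma^p(x))$ is a single point. So
$x$ and $y$ agree at all positions from $-p-I_n^+(\sigma^{-p}(x))$ to
$p+I_n^-(\sigma^p(x))$, and yet $F(x)_p\ne F(y)_p$. The cylinder inclusion of
\cite[Proposition 5.1]{Ti00} therefore fails on this subshift.
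Proposition \ref{split} above, which takes its place, holds on all subshifts.

\end{document}
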